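\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\ep}[1]{\mathrm{e}^{#1}}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}\vert}

\begin{document}

\title{Bound states of dynamical Abelian anyons by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachmann, Nachtergaele and Vadnerkar proved that a charge and a flux in their dynamical quantum double model have four exponentially localized bound states if $\vert 1+\rho/\lambda\vert>1$ and the total momentum is close to certain lines. We give a short variational proof, which needs neither transfer matrices nor spectral perturbation theory. It yields an explicit region of momenta and an explicit decay rate. A separate short argument shows that there are no eigenvalues inside the band, so that the four bound states exhaust the point spectrum.
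\end{abstract}

\maketitle

\section{Introduction}

In two dimensions, a charge tied to a magnetic flux is the basic example of an anyon \cite{LM,Wilczek}. Kitaev's quantum double models \cite{Kitaev} realize charges and fluxes as excitations of a quantum spin system. Their interaction terms commute, so the excitations do not move. Once hopping terms are added, one can ask whether a charge and a flux stay together.

Nachtergaele and Sherman \cite{NS} studied this question for the toric code, and Bachmann, Nachtergaele and Vadnerkar \cite{BNV} for an arbitrary finite Abelian group. The particles hop separately with amplitude $\lambda$, and an adjacent pair has an additional hopping amplitude $\rho$. The main spectral result, \cite[Theorem~3.5]{BNV}, says that if $\vert1+\rho/\lambda\vert>1$ and $k_x\neq\frac\pi4\ (\mathrm{mod}\ \frac\pi2)$, then at every total momentum in a neighbourhood of $(k_x,\frac\pi4)$ there are four possibly degenerate eigenvalues, with exponentially localized eigenstates. Both papers use the same method, and we know of no other proof. On a special line of momenta the Hamiltonian splits into Jacobi matrices. One diagonalizes their transfer matrix, matches the decaying solutions across the defect and solves for the energy. One then locates the rest of the spectrum to obtain a gap, and leaves the line by perturbation theory.

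Here we count dimensions instead, directly at the given momentum. The interaction energy vanishes for any wave function that is zero at two particular sites, so at most two states lie above the band. Two trial vectors show that there are at least two. A change of sign gives two more below the band, and the triangle inequality in the eigenvalue equation gives exponential decay. The only outside result used is the spectral theorem. The argument also provides an explicit neighbourhood, and a decay estimate throughout it.

We treat the two other results of \cite{BNV} on bound and scattering states as well. The absence of eigenvalues at $\rho=0$ is proved there with a positive commutator and a diamagnetic inequality. We obtain it from a Fourier argument that excludes eigenvalues inside the band for every $\rho$. For the essential spectrum we use approximate plane waves, as in \cite{NS}. Neither result enters the construction of the bound states.

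The ingredients have precedents. Our trial vectors are the one-dimensional bound states found by the calculations in \cite{NS,BNV}; we only have to check them by substitution. Variational counting of eigenvalues is standard for two lattice particles with an interaction of finite rank, see for example \cite{LA}. Trial functions are combined with the alternating change of sign in \cite{DHKS}, and the decay estimate is the usual discrete maximum principle. Isozaki and Morioka \cite{IM} exclude embedded eigenvalues for finitely supported potentials, which does not cover the infinite string attached to a flux. For that we borrow an idea used for the Helmholtz equation in \cite{BFHT,ABFH}: the propagating Fourier modes of a square integrable solution vanish, and analyticity then eliminates the others.

Section~\ref{sec:model} defines the operator and records its elementary properties. Section~\ref{sec:spectrum} contains the spectral results. A reader interested only in the bound states can go from Section~\ref{sec:model} straight to Theorem~\ref{thm:main}.

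\section{The model}\label{sec:model}

\subsection{The Hamiltonian at fixed total momentum}

Let $G$ be a finite Abelian group. Consider a charge $\chi\in\hat G$ at a vertex $v\in(4\bbZ)^2$ and a flux $g\in G$ at a face $f\in(4\bbZ+2)^2$. At total momentum $k\in\bbT^2$, the relative coordinate $d=\frac12(f-v)=(x,y)$ evolves with a Hamiltonian $K^{\chi,g}_{\lambda,\rho}(k)$ on $\ell^2(2\bbZ+1)\otimes\ell^2(2\bbZ+1)$. The theorem of \cite{BNV} is a statement about this explicit operator, which we now define. We shall use no property of the underlying spin system.

On $\ell^2(2\bbZ+1)$, let $(\Delta u)(x)=u(x-2)+u(x+2)$, let $\Theta$ be the projection onto the negative sites, and let $P$ be the projection onto the sites $\pm1$. For $\vert z\vert=1$, put $\sigma_{[z]}=z\ket{1}\bra{-1}+\bar z\ket{-1}\bra{1}$. With $z=\chi(g)$ and real $\lambda,\rho$, the Hamiltonian is $K^{\chi,g}_{\lambda,\rho}=\lambda K^{\chi,g}_{1,0}+\rho K^{\chi,g}_{0,1}$, where
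\begin{align*}
K^{\chi,g}_{1,0}(k)&=2\cos(2k_x)\big(\Delta\otimes\one+(\sigma_{[z]}-\sigma_{[1]})\otimes\Theta\big)+2\cos(2k_y)\,\one\otimes\Delta,\\
K^{\chi,g}_{0,1}(k)&=2\cos(2k_x)\big(\sigma_{[1]}\otimes\ket{1}\bra{1}+\sigma_{[z]}\otimes\ket{-1}\bra{-1}\big)+2\cos(2k_y)\,P\otimes\sigma_{[1]}.
\end{align*}
Everything below holds for any $z$ of modulus one. We assume $\lambda\neq0$ and write
\begin{equation*}
a=2\lambda\cos(2k_x),\qquad b=2\lambda\cos(2k_y),\qquad R=2\vert a\vert+2\vert b\vert,\qquad \beta=1+\frac\rho\lambda,
\end{equation*}
as well as $K=K^{\chi,g}_{\lambda,\rho}(k)$ and $K_0=K^{\chi,g}_{\lambda,0}(k)$.

The second operator displayed above is the compression of the first to the square $S=\{-1,1\}^2$. Thus $K_0$ and $K$ are self-adjoint nearest neighbour hopping operators on $(2\bbZ+1)^2$, with the following description.
\begin{itemize}
\item $K_0$ has amplitude $a$ on horizontal bonds and $b$ on vertical bonds, except that $\bra{1,y}K_0\ket{-1,y}=za$ for $y<0$.
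\item $K$ is obtained from $K_0$ by multiplying the amplitudes on the four sides of $S$ by $\beta$.
\end{itemize}

If $R>0$, then
\begin{equation}\label{eq:strict}
\vert\langle\psi,K_0\psi\rangle\vert<R\Vert\psi\Vert^2\qquad\text{for all }\psi\neq0.
\end{equation}
Indeed, a bond $\{d,d'\}$ with amplitude $t$ contributes at most $2\vert t\psi(d)\psi(d')\vert\leq\vert t\vert(\vert\psi(d)\vert^2+\vert\psi(d')\vert^2)$, and the right hand sides sum to $R\Vert\psi\Vert^2$. Equality would make $\vert\psi\vert$ constant on each row if $a\neq0$, and on each column if $b\neq0$. This is impossible for a non-zero $\psi\in\ell^2$.

\subsection{Symmetries}\label{sec:symmetries}

The function $(-1)^{(x+y)/2}$ has opposite signs at the two ends of every bond. Conjugation by it gives the unitary equivalence
\begin{equation}\label{eq:flip}
K\simeq-K.
\end{equation}

The two axes can also be interchanged. Let $U$ multiply by $\bar z$ on the quadrant $x,y<0$ and by $1$ elsewhere. In $U^*KU$, the phase $z$ has disappeared from the horizontal bonds, and the hops from $(x,-1)$ to $(x,1)$ with $x<0$ carry the phase $\bar z$. Exchanging $x$ and $y$, we see that the parameters $(a,b,z)$ and $(b,a,\bar z)$ give unitarily equivalent operators.

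\section{Spectral analysis}\label{sec:spectrum}

\subsection{Scattering states}

We begin with the band $[-R,R]$. We use the uniqueness theorem of F.~and M.~Riesz \cite[Theorem~17.18]{Rudin}: if a square integrable function on the circle has no negative Fourier modes and vanishes on a set of positive measure, then it is zero.

\begin{prop}\label{prop:embedded}
Let $R>0$. For every $\rho$, the operator $K$ has no eigenvalue in $(-R,R)$. If $\rho=0$, it has no eigenvalue at all.
\end{prop}

\begin{proof}
By Section~\ref{sec:symmetries} we may assume $a\neq0$. Let $K\psi=E\psi$ with $\vert E\vert<R$, and let $L=a\Delta\otimes\one+b\one\otimes\Delta$. Then
\begin{equation*}
h=(L-E)\psi=(L-K)\psi
\end{equation*}
is supported in $\{x=\pm1,\ y\leq1\}$. Put $\hat\psi(x,\theta)=\sum_{n\in\bbZ}\psi(x,1-2n)\ep{\iu n\theta}$, and define $\hat h$ likewise. For almost every $\theta$, the sequence $\hat\psi(\cdot,\theta)$ is square summable and
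\begin{equation*}
a\hat\psi(x+2,\theta)+a\hat\psi(x-2,\theta)-(E-2b\cos\theta)\hat\psi(x,\theta)=\hat h(x,\theta).
\end{equation*}
This recursion is homogeneous for $\vert x\vert\geq3$. Its characteristic roots are distinct and of modulus one on the open set $I=\{\theta:\vert E-2b\cos\theta\vert<2\vert a\vert\}$, which is non-empty because $\vert E\vert<R$. So for almost every $\theta\in I$, the sequence $\hat\psi(\cdot,\theta)$ is a combination of two plane waves on each of the half-lines $x\geq1$ and $x\leq-1$. Being square summable, it is zero, and hence $\hat h(\pm1,\theta)=0$.

The functions $\hat h(\pm1,\cdot)$ have no negative Fourier modes, so $h=0$ by the Riesz theorem. Thus $L\psi=E\psi$. In Fourier space, $L$ is multiplication by $2a\cos p+2b\cos\theta$, whose level sets have measure zero. Therefore $\psi=0$.

If $\rho=0$, then \eqref{eq:strict} also excludes eigenvalues with $\vert E\vert\geq R$.
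\end{proof}

\begin{prop}\label{prop:essential}
For all $k$ and $\rho$, the essential spectrum of $K$ is $[-R,R]$.
\end{prop}

\begin{proof}
Since $\Vert K_0\Vert\leq R$ and $K-K_0$ has finite rank, the essential spectrum lies in $[-R,R]$. Conversely, write $E\in[-R,R]$ as $2a\cos p+2b\cos q$. Let $\psi_N$ be the restriction of $N^{-1}\ep{\iu(px+qy)/2}$ to a square of $N\times N$ sites in the quadrant $x,y\geq3$. These unit vectors tend weakly to zero. Only the $O(N)$ sites along the boundary of the square contribute to $(K-E)\psi_N$, whose norm is therefore $O(N^{-1/2})$. By Weyl's criterion, $E$ is in the essential spectrum.
\end{proof}

\subsection{Bound states}

The following is \cite[Theorem~3.5]{BNV} with explicit constants. Its proof uses only \eqref{eq:strict}, \eqref{eq:flip} and the description of $K$ by its bonds.

\begin{thm}\label{thm:main}
Assume that $B=\vert1+\rho/\lambda\vert>1$, and let $c=\frac12\vert1+\chi(g)\vert$. The set
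\begin{equation*}
\caU=\big\{k\in\bbT^2:\ (B+B^{-1}-2)\,\vert\cos(2k_x)\vert>(2+cB)\,\vert\cos(2k_y)\vert\big\}
\end{equation*}
is an open neighbourhood of every point $(k_x,\frac\pi4)$ with $k_x\neq\frac\pi4\ (\mathrm{mod}\ \frac\pi2)$. For $k\in\caU$, the spectrum of $K^{\chi,g}_{\lambda,\rho}(k)$ outside $(-R,R)$ consists of exactly four eigenvalues $\pm E_1,\pm E_2$, counted with multiplicity, and $E_1,E_2>R$. If $\psi$ is a normalized eigenvector for one of these eigenvalues $E$, then
\begin{equation}\label{eq:decay}
\vert\psi(x,y)\vert\leq\left(\frac{R}{\vert E\vert}\right)^{\frac{\vert x\vert+\vert y\vert}{2}-1}.
\end{equation}
\end{thm}

\begin{proof}
The first claim holds because $B+B^{-1}>2$. The condition $k\in\caU$ implies $R>0$, and it can be written as
\begin{equation*}
E_*:=(B+B^{-1})\vert a\vert-cB\vert b\vert>R.
\end{equation*}
Let $\caM$ be the spectral subspace of $K$ for $[R,\infty)$.

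\emph{At most two states.} Every side of $S$ ends at $(1,1)$ or at $(-1,-1)$. If $\psi\neq0$ vanishes at these two sites, then $\langle\psi,K\psi\rangle=\langle\psi,K_0\psi\rangle<R\Vert\psi\Vert^2$ by \eqref{eq:strict}, so $\psi\notin\caM$. Hence $\dim\caM\leq2$.

\emph{At least two states.} The sequence $u(x)=\beta^{-(\vert x\vert-1)/2}$ is square summable and satisfies
\begin{equation*}
u(x-2)+u(x+2)=(\beta+\beta^{-1})u(x)\quad(\vert x\vert\geq3),\qquad
\beta u(\mp1)+u(\pm3)=(\beta+\beta^{-1})u(\pm1).
\end{equation*}
Let $\phi_+$ be the unit vector $u/\Vert u\Vert$ placed on the row $y=1$. Let $\phi_-$ be the same vector on the row $y=-1$, multiplied by $\bar z$ for $x<0$ to absorb the phase. The horizontal hopping terms of $K$ act on both vectors as multiplication by $a(\beta+\beta^{-1})$. The compression of $K$ to their span is therefore
\begin{equation*}
\begin{pmatrix}a(\beta+\beta^{-1})&w\\ \bar w&a(\beta+\beta^{-1})\end{pmatrix},
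\qquad
w=b\,\frac{1+\bar z}{2}\cdot\frac{\beta+\sum_{x\geq3}u(x)^2}{1+\sum_{x\geq3}u(x)^2},
\end{equation*}
where $w$ comes from the vertical bonds between the two rows. Since $\vert w\vert\leq cB\vert b\vert$, this matrix is either $\geq E_*$ or $\leq-E_*$. By \eqref{eq:flip}, there is in both cases a two-dimensional space on which $\langle\phi,K\phi\rangle\geq E_*\Vert\phi\Vert^2$. The spectral projection of $K$ for $[E_*,\infty)$ is injective on this space, so it has rank at least two.

It follows that $\caM$ is spanned by two eigenvectors, with eigenvalues $E_1,E_2\geq E_*>R$. By \eqref{eq:flip}, the spectrum in $(-\infty,-R]$ consists of $-E_1,-E_2$.

\emph{Decay.} The site $(x,y)$ is $\frac12(\vert x\vert+\vert y\vert)-1$ steps away from $S$. Let $m_n$ be the supremum of $\vert\psi\vert$ over the sites at least $n$ steps away from $S$. At a site outside $S$, the moduli of the four hopping amplitudes sum to $R$. The equation $E\psi=K\psi$ therefore gives $\vert E\vert m_n\leq Rm_{n-1}$ for $n\geq1$. Since $m_0\leq1$, this proves \eqref{eq:decay}.
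\end{proof}

Together with Propositions~\ref{prop:embedded} and~\ref{prop:essential}, the theorem shows that for $k\in\caU$,
\begin{equation*}
\sigma\big(K^{\chi,g}_{\lambda,\rho}(k)\big)=[-R,R]\cup\{\pm E_1,\pm E_2\},
\end{equation*}
and that there are no other eigenvalues, either inside the band or at its edges. On the line $k_y=\frac\pi4$, the vectors $\phi_\pm$ are exact eigenvectors, and we recover the values $E_1=E_2=(B+B^{-1})\vert a\vert$ of \cite{BNV}.

\begin{rem}
By Section~\ref{sec:symmetries}, the theorem also holds with $k_x$ and $k_y$ interchanged, which covers the line $k_x=\frac\pi4$. If $B>1$ and $(1-c)B+B^{-1}>4$, the two regions together contain every $k$ with $R>0$. Hence, for $\chi(g)\neq1$ and $B$ this large, there are exactly four bound states at all such momenta. This includes $k=(0,0)$, where four branches were observed numerically in \cite{BNV}. For $\chi(g)=-1$ the condition reads $B>2+\sqrt3$. In the toric code model, binding throughout the Brillouin zone at strong coupling was obtained earlier in \cite{NS} from a norm estimate.
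\end{rem}

\begin{thebibliography}{99}

\bibitem{LM} J.~M. Leinaas and J.~Myrheim. On the theory of identical particles. \emph{Nuovo Cimento B} 37:1--23, 1977.

\bibitem{Wilczek} F.~Wilczek. Quantum mechanics of fractional-spin particles. \emph{Phys. Rev. Lett.} 49:957--959, 1982.

\bibitem{Kitaev} A.~Yu. Kitaev. Fault-tolerant quantum computation by anyons. \emph{Ann. Phys.} 303:2--30, 2003.

\bibitem{NS} B.~Nachtergaele and N.~E. Sherman. A dynamical Toric Code model with fusion and de-fusion. arXiv:1910.10309, 2019.

\bibitem{BNV} S.~Bachmann, B.~Nachtergaele, and S.~Vadnerkar. Dynamical Abelian anyons with bound states and scattering states. arXiv:2303.07379, 2023.

\bibitem{LA} S.~N. Lakaev and M.~O. Akhmadova. The number and location of eigenvalues for the two-particle Schr\"odinger operators on lattices. arXiv:2304.11610, 2023.

\bibitem{DHKS} D.~Damanik, D.~Hundertmark, R.~Killip, and B.~Simon. Variational estimates for discrete Schr\"odinger operators with potentials of indefinite sign. \emph{Commun. Math. Phys.} 238:545--562, 2003.

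\bibitem{IM} H.~Isozaki and H.~Morioka. A Rellich type theorem for discrete Schr\"odinger operators. arXiv:1208.4428, 2012.

\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S.~Fliss, C.~Hazard, and A.~Tonnoir. A Rellich type theorem for the Helmholtz equation in a conical domain. \emph{C. R. Math. Acad. Sci. Paris} 354:27--32, 2016.

\bibitem{ABFH} S.~Al Humaikani, A.-S. Bonnet-Ben Dhia, S.~Fliss, and C.~Hazard. A Rellich-type theorem for the Helmholtz equation in a junction of stratified media. arXiv:2504.17345, 2025.

\bibitem{Rudin} W.~Rudin. \emph{Real and Complex Analysis}. Third edition, McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
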